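\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Stable closed 2-forms]{The stable and the finitely determined germs of closed 2-forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all stable germs and all finitely determined germs of closed $2$-forms in every dimension $m\ge 3$. In the smooth category the two lists coincide. In even dimensions they consist of the forms of Darboux and Martinet and of the two forms of Roussarie multiplied by a symplectic space. In odd dimensions they consist of the Darboux form and, for $m\ge5$, of a one-parameter family of pairwise inequivalent germs of corank $3$. Every other germ has functional moduli at the origin or at points arbitrarily close to it. At a generic parabolic point the number of moduli of $k$-jets has order $k^{m-2}$. In the $\R$-analytic and $\C$-analytic categories only the forms of Darboux and Martinet are finitely determined.
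\end{abstract}

\maketitle

\section{Introduction.}

Two germs of closed $2$-forms on $\K^m$, where $\K=\R$ or $\C$, are {\bf equivalent} if one is the pullback of the other by a diffeomorphism-germ. A germ at $0$ is {\bf $k$-determined} if it is equivalent to every closed germ with the same $k$-jet, and {\bf finitely determined} if this holds for some $k$. These definitions make sense in the smooth, analytic and formal categories. A smooth germ is {\bf stable} if it has a representative $\omega$ with the following property: for every neighbourhood $U$ of $0$, each closed $2$-form sufficiently $C^\infty$-close to $\omega$ has, at some point of $U$, a germ equivalent to the given one.

By the Darboux--Givental theorem (\cite{AG}), classifying germs of closed $2$-forms amounts to classifying germs of submanifolds of a symplectic space. The first question of this theory goes back to J. Martinet (\cite{Ma}, see also the survey \cite{GT2}):

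\medskip
{\it Which germs of closed $2$-forms are stable, and which are finitely determined?}
\medskip

Darboux's theorem covers the forms of maximal rank. Martinet proved that the first degeneration $\Sigma_{20}$ in even dimensions is stable. On a $4$-manifold he found that a generic form has, in addition, only elliptic and hyperbolic points $\Sigma_{220}$ and parabolic points $\Sigma_{221}$. R. Roussarie proved that the points $\Sigma_{220}$ in $\R^4$ are stable (\cite{Ro}). M. Golubitsky and D. Tischler showed that there is at least one modulus at a generic point $\Sigma_{221}$ (\cite{GT1}). This settled the question of stability in dimension $4$. For degenerations in higher dimensions see \cite{AG}, \cite{Pe} and Appendix G of \cite{Zh2}. For nonvanishing $1$-forms the finitely determined germs were found by M. Zhitomirskii (\cite{Zh1}).

Our starting point is the paper \cite{Do} of W. Domitrz. He showed that a singular symplectic form with a structurally smooth Martinet hypersurface is determined by its restriction to this hypersurface, a kernel at one point and an orientation. This reduces one classification problem to another, and leaves open when either of them has a finite answer.

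In this paper we answer the above question in all dimensions $m\ge3$, with no genericity assumption. In the smooth category stability and finite determinacy turn out to be the same property (Theorem \ref{main}). In even dimensions Roussarie's theorem remains true, and nothing else can be added to the list. In odd dimensions $m\ge 5$ there is a continuum of stable germs. On $\R^5$ they are
$$
d\big((x^2+y^2)\,dz+(c+p)\,z\,(x\,dy-y\,dx)\big)+dp\wedge dq,\qquad c>0 .
$$
All remaining germs have functional moduli at the origin or at nearby points (Theorem \ref{moduli}). In particular the modulus of Golubitsky and Tischler is one of infinitely many, and no parabolic point is finitely determined. In the analytic categories the list shrinks to the forms of Darboux and Martinet (Theorem \ref{analytic}). A similar contrast is known for glancing hypersurfaces (\cite{Me}, \cite{Os}).

We know of no earlier complete list in any dimension $m\ge5$, but we claim no priority for the formal normal form at elliptic and hyperbolic points. Several of our tools are classical. We use Moser's homotopy method (\cite{Mo}) and, as in \cite{Ro} and \cite{Zh2}, reduce it to an equation along a vector field with non-isolated zeros, treating formal and flat terms separately. We read the Poincar\'e--Dulac normal form as a torus action (see \cite{Zu}). Divergence is proved by the method of Yu. Ilyashenko and R. P\'erez-Marco (\cite{Il}, \cite{PM}).

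In section \ref{s-main} we define the invariants and state the theorems. Sections \ref{s-normal} and \ref{s-flat} contain the normal forms. In section \ref{s-moduli} we count moduli and finish the smooth classification. Section \ref{s-an} deals with the analytic categories.

\section{The characteristic vector field and the main theorems.}\label{s-main}

\subsection{The characteristic vector field}

Let $\omega$ be a closed $2$-form-germ at $0\in\K^m$, $m\ge3$, and let $\Omega$ be a volume form. We define a function $f$, a vector field $Z$ and a number $r$ by
$$
\begin{array}{llll}
\omega^n=f\Omega,\quad & Z\rfloor\Omega=df\wedge\omega^{n-1},\quad & r=2\quad &\text{if } m=2n,\\
f=0, & Z\rfloor\Omega=\omega^{n}, & r=3 &\text{if } m=2n+1.
\end{array}
$$
The field $Z$ is divergence-free, and
\begin{equation}\label{Z}
n\,Z\rfloor\omega=f\,df,\qquad Zf=0,\qquad L_Z\omega=0 .
\end{equation}
The first two identities are linear algebra, and the third follows from the first. Put
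$$
\Sigma=\{f=0\},\qquad S=\{f=0,\ Z=0\}.
$$
Thus $\Sigma$ is the Martinet hypersurface if $m$ is even, and the whole space if $m$ is odd. Modulo $f$, a change of $\Omega$ multiplies $Z$ by a nonvanishing function.

Suppose that $0\notin S$. Then either $\omega|_0$ has maximal rank, or $m$ is even, $f(0)=0$ and $df\wedge\omega^{n-1}|_0\ne0$. By the theorems of Darboux and Martinet (\cite{Ma}), which hold in the smooth and analytic categories, $\omega$ is equivalent respectively to
\begin{equation}\label{DM}
\sum_{i=1}^n dp_i\wedge dq_i\qquad\text{or}\qquad p_1dp_1\wedge dq_1+\sum_{i=2}^n dp_i\wedge dq_i .
\end{equation}

Now suppose that $0\in S$. Let $\Lambda$ be the linear part of $Z$ at $0$ and let $N=\ker(\omega|_0)$. Then $\dim N\ge r$, and $\Lambda=0$ if $\dim N>r$.

If $\dim N=r$, choose a subbundle $W$ of the tangent bundle complementary to $N$ at $0$. The form $\omega$ is nondegenerate on $W$. Let $X_1,\dots,X_r$ be a frame of the $\omega$-orthogonal complement of $W$. Below $e$ denotes a nonvanishing function. For even $m$ the function $\omega(X_1,X_2)$ is a nonvanishing multiple of $f$, and
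\begin{equation}\label{frame-even}
Z\equiv e\,(a_2X_1-a_1X_2)\pmod f,\qquad a_i=X_if .
\end{equation}
For odd $m$
\begin{equation}\label{frame-odd}
Z=e\sum_{i=1}^3a_iX_i,\qquad a=\big(\omega(X_2,X_3),\omega(X_3,X_1),\omega(X_1,X_2)\big).
\end{equation}
In both cases $N\subset\ker df|_0$, and $\Lambda$ maps $\ker df|_0$ into $N$. By (\ref{Z}) it maps $T_0\K^m$ into $\ker df|_0$. So the spectrum of $\Lambda$ consists of the eigenvalues $\lambda_1,\dots,\lambda_r$ of $\Lambda|_N$ and of zeros, and $\lambda_1+\dots+\lambda_r=0$. Up to a common factor the $\lambda_i$ do not depend on $\Omega$.

\subsection{Resonant, toric and twisted points}

\begin{defn}
The point $0\in S$ is {\bf toric} if the eigenvalues of $\Lambda$ span a vector space of dimension $r-1$ over $\Q$. Otherwise it is {\bf resonant}.
\end{defn}

At a toric point $\dim N=r$, and the $\lambda_i$ are nonzero and distinct. Hence the differentials $da_i$ are independent on $N$. For odd $m$ it follows that $S$ is a submanifold of codimension $3$, on which $\lambda_1/\lambda_2$ is a function.

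\begin{defn}
A toric point $0$ is {\bf twisted} if $m$ is even and $df|_0\ne0$, or if $m$ is odd and the function $\lambda_1/\lambda_2$ on $S$ has nonzero differential at $0$.

Let $\K=\R$. For even $m$ a twisted point is {\bf hyperbolic} if the $\lambda_i$ are real, and {\bf elliptic} otherwise. For odd $m$ it is a {\bf saddle point} if the $\lambda_i$ are real, and a {\bf focal point} otherwise.
\end{defn}

These conditions depend only on the $2$-jet of $\omega$. Near a twisted point $S$ is a submanifold of codimension $3$ for even $m$ too, with equations $f=a_1=a_2=0$. In $\R^4$ the twisted points are Martinet's points $\Sigma_{220}$. At a parabolic point $\Sigma_{221}$ the plane $N$ contains the tangent line to $S$, so such a point is resonant. There are no twisted points for $m=3$.

The following notation is used throughout. For $\varepsilon=\pm1$ let
$$
\rho=x^2+\varepsilon y^2,\qquad \vartheta=\frac{x\,dy-y\,dx}{\rho},\qquad E=x\partial_y-\varepsilon y\partial_x .
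$$
For even $m$ we put $u=\rho$. For odd $m$ we put
$$
u=z\rho,\qquad \vartheta_0=\frac{dz}{z},\qquad E_0=z\partial_z-\tfrac12(x\partial_x+y\partial_y).
$$
For even $m$ all terms containing $z$, $\vartheta_0$ or $E_0$ are to be omitted. The forms $\vartheta,\vartheta_0$ are closed and dual to the commuting fields $E,E_0$. These fields annihilate $u$, and $d\rho\wedge\vartheta=2\,dx\wedge dy$.

\begin{ex}\label{models}
Let $n\ge2$ and $\varpi=\sum_{i=3}^ndp_i\wedge dq_i$. On $\K^{2n}$ and $\K^{2n+1}$ respectively consider
\begin{align*}
R_\varepsilon&=d\big((p+\tfrac12\rho)(x\,dy-y\,dx)\big)+dp\wedge dq+\varpi,\\
F_{\varepsilon,c}&=d\big(\rho\,dz+(c+p)\,z\,(x\,dy-y\,dx)\big)+dp\wedge dq+\varpi .
\end{align*}
For $R_\varepsilon$ we have, up to constant factors, $f=p+u$ and $Z=E+p\partial_q$. Thus $S=\{x=y=p=0\}$ and
\begin{equation}\label{ZR}
Z|_\Sigma=E-u\partial_q .
\end{equation}
The origin is twisted. It is elliptic for $\varepsilon=1$ and hyperbolic for $\varepsilon=-1$.

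For $F_{\varepsilon,c}$ we have $S=\{x=y=z=0\}$ and, up to a constant factor,
\begin{equation}\label{ZF}
Z=E-(c+p)E_0-u\partial_q .
\end{equation}
The eigenvalues are $c/2\pm\sqrt{-\varepsilon}$ and $-c$. We always assume that $c/\sqrt{-\varepsilon}\notin\Q$, so that the origin is twisted. The real form $F_{1,c}$ has a focal point. The number $|c|$ is an invariant, because it equals $|\lambda_3|/|\mathrm{Im}\,\lambda_1|$, where $\lambda_3$ is the real eigenvalue. Changing the signs of $y,p,q$ changes the sign of $c$.
\end{ex}

\subsection{Main theorems.}

\begin{thm}\label{main}
For a germ $\omega$ of a smooth closed $2$-form on $\R^m$, $m\ge3$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\omega$ is stable;
\item[(b)] $\omega$ is finitely determined;
\item[(c)] $\omega$ is $2$-determined;
\item[(d)] either $0\notin S$, or $0$ is an elliptic, hyperbolic or focal point;
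\item[(e)] $\omega$ is equivalent to one of the forms (\ref{DM}), to $R_1$ or $R_{-1}$ ($m$ even), or to $F_{1,c}$ with $c>0$ ($m\ge5$ odd).
\end{enumerate}
The germs listed in (e) are pairwise inequivalent.
\end{thm}

Let $J^k$ be the space of $k$-jets at $0$ of closed $2$-forms. We denote by $\mu_k(\omega)$ the codimension in $J^k$ of the orbit of $j^k_0\omega$ under diffeomorphism-germs fixing $0$.

\begin{thm}\label{moduli}
Let $\omega$ be a smooth, analytic or formal closed $2$-form on $(\K^m,0)$, $m\ge 3$, with $0\in S$.
\begin{enumerate}
\item[(a)] If $0$ is resonant, then there is $C>0$ such that $\mu_k(\omega)\ge Ck^{m-2}$ for all large $k$.
\item[(b)] If $0$ is toric and not twisted, then $\mu_k(\omega)\ge\lfloor k/3\rfloor$.
\item[(c)] If $0$ is twisted, then $\omega$ is formally $2$-determined, and it is formally equivalent to $R_\varepsilon$ or $F_{\varepsilon,c}$.
\end{enumerate}
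\end{thm}

So in case (a) the number of moduli grows at least like the number of Taylor coefficients of a function of $m-2$ variables, and in case (b) of a function of one variable. This is what we mean by functional moduli. The exponent in (a) is optimal at generic parabolic points (Remark \ref{sharp}).

\begin{thm}\label{analytic}
A germ of a $\K$-analytic closed $2$-form on $\K^m$, $m\ge3$, is finitely determined in the $\K$-analytic category if and only if it is equivalent to one of the forms (\ref{DM}).
\end{thm}

\section{A normal form at a toric point.}\label{s-normal}

We write $w$ for the $2n-2$ coordinates other than $x,y,z$, and $\omega_Y$ for a symplectic form in the variables $w$. For a function $H(u,w)$ let $X_H$ be the vector field in the $w$-directions given by $X_H\rfloor\omega_Y=-d_wH$. A tensor is {\it flat along $S$} if its Taylor series vanishes at all points of $S$.

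\begin{thm}\label{normal}
(a) At a toric point $\omega$ is formally equivalent over $\K$ to
\begin{align}
&\omega_Y+d\big(g(w)u+\tfrac12u^2\big)\wedge\vartheta,\quad g(0)=0, &&\text{if $m$ is even},\label{nf-even}\\
&\omega_Y+du\wedge\vartheta_0+d\big(uG(u,w)\big)\wedge\vartheta &&\text{if $m$ is odd}.\label{nf-odd}
\end{align}
For a suitable $\Omega$ and up to constant factors we have, respectively,
\begin{equation}\label{nf-Z}
f=u+g,\quad Z=E+gX_g;\qquad\quad Z=E-(uG)_uE_0-uX_G .
\end{equation}
The point is twisted if and only if $dg|_0\ne0$, respectively $d_wG|_0\ne0$. In that case $\omega$ is formally equivalent to $R_\varepsilon$, respectively $F_{\varepsilon,c}$.

(b) If $\omega$ is smooth and $0$ is elliptic, hyperbolic or focal, then in suitable smooth coordinates $\omega$ is the sum of $R_1$, $R_{-1}$ or $F_{1,c}$ and of a form which is flat along the manifold $S$ of this model.
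\end{thm}

Put $\xi=x+\sqrt{-\varepsilon}\,y$ and $\eta=x-\sqrt{-\varepsilon}\,y$, so that $\rho=\xi\eta$. In the coordinates $\xi,\eta,z,w$ the fields $E,E_0$ are diagonal. Therefore complex formal tensors split into joint eigenvectors of $L_E$ and $L_{E_0}$. We call the joint eigenvalue the {\it weight}. A monomial tensor has an exponent $\alpha\in\mathbb Z^r$ with respect to $\xi,\eta,z$, where $d\xi$ is counted as $\xi$ and $\partial_\xi$ as $\xi^{-1}$. Its weight is zero if and only if $\alpha_1=\dots=\alpha_r$. At a toric point this is equivalent to $\sum\alpha_i\lambda_i=0$.

\begin{lem}\label{torus}
In case (a) there are formal coordinates in which $\omega$ has weight zero. In case (b) there are smooth coordinates in which $S$ is a coordinate subspace of the $w$-space and the Taylor series of $\omega$ along $S$ has weight zero. In both cases $N$ is the $(x,y,z)$-space.
\end{lem}

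\begin{proof}
In case (a) we grade tensors by their usual degree. After a linear change of coordinates, and with a suitable $\varepsilon$, the term $Z^{(0)}$ of degree $0$ of $Z$ is the sum of $\lambda E+\lambda_0E_0$ and of a nilpotent linear field in $w$. Here $\lambda,\lambda_0\in\K$.

In case (b) we take coordinates $(v,s)$, $v\in\R^3$, with $S=\{v=0\}$. We work with power series in $v$ whose coefficients are smooth functions on a fixed small ball in $S$. All points of this ball are toric. We give degree $1$ to $v$ and $dv$, degree $-1$ to $\partial_v$, and degree $0$ to $s$, $ds$, $\partial_s$. Since $Z$ vanishes on $S$, its lowest term $Z^{(0)}$ is the induced linear field on the normal bundle. Its three eigenvalues are distinct; for even $m$ they are $\lambda_1,-\lambda_1,0$. So after a linear change of $v$ depending on $s$ we have $Z^{(0)}=\lambda(s)E+\lambda_0(s)E_0$, where $v=(x,y,w_1)$ or $v=(x,y,z)$.

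In both cases $L_{Z^{(0)}}$ preserves degree and weight. On vector fields or $2$-forms of given degree and weight it is the sum of the multiplication by $\sum\alpha_i\lambda_i$ and of a nilpotent operator, linear over the ring of coefficients. In case (b) this operator is $V\mapsto-(V\lambda)E-(V\lambda_0)E_0$ on vector fields, and $\sigma\mapsto d\lambda\wedge E\rfloor\sigma+d\lambda_0\wedge E_0\rfloor\sigma$ on forms. Hence $L_{Z^{(0)}}$ is invertible in every nonzero weight.

Suppose that all terms of $Z$ of degree less than $d$ have weight zero, $d\ge1$. The sum of the terms of degree $d$ and nonzero weight equals $[Z^{(0)},V]$ for a field $V$ of degree $d$, real if $Z$ is real. Pulling back by $\exp V$ removes these terms and does not change the lower ones. By induction we get a formal transformation after which $Z$ has weight zero. In case (b) Borel's theorem realizes it by a diffeomorphism.

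Now $L_Z$ preserves weights, so by (\ref{Z}) it annihilates each weight component of $\omega$. The lowest term of such a component is annihilated by $L_{Z^{(0)}}$. Thus the components of nonzero weight vanish. Finally, $\Lambda$ preserves the $(x,y,z)$-space and is invertible on it, so this space is $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Use the coordinates of Lemma \ref{torus}, and take the component of weight zero of a primitive of $\omega$. The $1$-forms of weight zero are combinations of $dw_i$, $du$, $u\vartheta$, $u\vartheta_0$ with coefficients depending on $(u,w)$. Hence
\begin{equation}\label{inv}
\omega=\sigma+dH\wedge\vartheta+dH_0\wedge\vartheta_0,
\end{equation}
where $\sigma$ is a closed $2$-form in $(u,w)$, and $H,H_0$ are functions of $(u,w)$ divisible by $u$. In case (b) we choose smooth $\sigma,H,H_0$ by Borel's theorem, and (\ref{inv}) holds up to a form flat along $S$. It is enough to normalize the right-hand side. Indeed, its set $\{f=0,Z=0\}$ is a manifold of codimension $3$ containing $S$, so it equals $S$. The steps below are valid both formally and smoothly.

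The form $\sigma$ is nondegenerate on $\{u=0\}$, since the $w$-space is complementary to $N$. So its kernel is a line field transversal to $\{u=0\}$. We replace the $w_i$ by the first integrals of this line field which equal $w_i$ for $u=0$. Then $\sigma=\omega_Y$.

{\it Let $m$ be even.} We have $\omega^n=2nH_u\,dx\wedge dy\wedge\omega_Y^{n-1}$, so we may take $f=H_u$. In particular $H_u(0)=0$. With $\partial_u=(x\partial_x+y\partial_y)/2u$ one has
$$
(E-X_H)\rfloor\omega=-f\,du,\qquad \big(fX_f-(X_fH)\partial_u\big)\rfloor\omega=-f\,d_wf .
$$
Therefore (\ref{Z}) gives
\begin{equation}\label{ZH}
-nZ=f_u(E-X_H)+fX_f-(X_fH)\partial_u .
\end{equation}
As $H\equiv uf$ modulo $u^2$, the function $X_fH$ is divisible by $u^2$. So $-n\Lambda|_N=H_{uu}(0)E$, and $H_{uu}(0)\ne0$.

By the Morse lemma with parameters there is a function $h(u,w)$ with $h(0)=0$, $h_u(0)\ne0$ and $H=\pm\frac12(h^2-g^2)$, where $g(w)=h(0,w)$. For $\K=\R$ we choose $h_u(0)>0$. Write $h-g=ue$ and multiply $x$ and $y$ by $\sqrt e$. This preserves $\vartheta$ and gives $H=\pm(gu+\frac12u^2)$. The sign is removed by $y\mapsto -y$. We obtain (\ref{nf-even}), and (\ref{ZH}) becomes (\ref{nf-Z}). Clearly $df|_0=dg|_0$. If $dg|_0\ne0$, we take Darboux coordinates for $\omega_Y$ with $p=g$ and obtain $R_\varepsilon$.

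{\it Let $m$ be odd.} From the linear part of $\omega^n$ we see that $\Lambda$ is a multiple of $(H_0)_u(0)E-H_u(0)E_0$. The $\lambda_i$ are distinct, so $H_0=ue$ with $e(0)\ne0$. Multiply $x,y$ by $\sqrt{\pm e}$ and $z$ by $\pm1$. This preserves $\vartheta,\vartheta_0$ and gives $H_0=u$, which is (\ref{nf-odd}). The field in (\ref{nf-Z}) lies in the kernel of $\omega$, and $\vartheta$ takes the value $1$ on it. Since $\vartheta\wedge\omega^n$ is a nonzero constant multiple of $dx\wedge dy\wedge dz\wedge\omega_Y^{n-1}$, this field is $Z$ for $\Omega=\vartheta\wedge\omega^n$. Its eigenvalues on $S$ are $G/2\pm\sqrt{-\varepsilon}$ and $-G$. So $0$ is twisted if and only if $d_wG|_0\ne0$.

In that case put $c=G(0)$. Choose Darboux coordinates $\tilde w(u,w)$ for $\omega_Y$, depending on the parameter $u$, with $\tilde w(0)=0$ and $p=G-c$. The difference $\omega_Y-dp\wedge dq-\varpi$ is closed and vanishes on the level sets of $u$. So it equals $du\wedge dB$ for a function $B(u,w)$. Multiplying $z$ by $\exp B$ and $x,y$ by $\exp(-B/2)$ preserves $u$ and $\vartheta$, and adds $dB$ to $\vartheta_0$. In the new coordinates $\omega=F_{\varepsilon,c}$.
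\end{proof}

The constants $\varepsilon$ and $c$ were obtained from the spectrum of $\Lambda$. So we have also proved Theorem \ref{moduli}(c).

\section{The smooth normal form at elliptic, hyperbolic and focal points.}\label{s-flat}

\begin{thm}\label{smooth}
At an elliptic, hyperbolic or focal point a smooth closed $2$-form is equivalent to $R_1$, $R_{-1}$ or $F_{1,c}$ with $c>0$, respectively.
\end{thm}

In this section ``flat'' means smooth and flat along $S$. All objects depend smoothly on $t\in[0,1]$ and are defined in a neighbourhood of $0$ independent of $t$.

\begin{lem}\label{flat}
Let $D_t$ be the sum of a flat vector field and of the field (\ref{ZR}) on $\Sigma$, or of the field (\ref{ZF}) with $\varepsilon=1$, $c\ne0$. For every flat function $\varphi_t$ the equation $D_th_t=\varphi_t$ has a flat solution.
\end{lem}

\begin{proof}
Let $v=(x,y)$ or $v=(x,y,z)$, so that $S=\{v=0\}$.

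First consider (\ref{ZR}) with $\varepsilon=1$. Here $u=|v|^2$. Let $\tau$ be the diffeomorphism of the complement of $S$ which rotates $v$ through the angle $q/u$ and fixes the other coordinates. It preserves $u$, and each derivative of $\tau^{\pm1}$ is bounded by a power of $1/u$. So $\tau^{\pm1}$ take flat functions and flat fields to flat ones. We have $\tau_*(E-u\partial_q)=-u\partial_q$, hence $\tau_*D_t=-u(\partial_q+Y_t)$ with $Y_t$ flat. The equation becomes
$$
(\partial_q+Y_t)(h_t\circ\tau^{-1})=-(\varphi_t\circ\tau^{-1})/u .
$$
The right-hand side is flat. The field $\partial_q+Y_t$ is tangent to $S$ and transversal to $\{q=0\}$. Integrating along it from $\{q=0\}$ we get a flat solution.

In the two remaining cases the linear part $D^{0}$ of $D_t$ at $0$ is $E$ or $E-cE_0$. It is hyperbolic in $v$: there is an orthogonal splitting $v=v_++v_-$ such that its flow expands $|v_+|$ and contracts $|v_-|$ at a rate at least $2b>0$. Replace $D_t$ by $D^0+\chi(D_t-D^0)$ and $\varphi_t$ by $\chi\varphi_t$, where $\chi$ is a cut-off function equal to $1$ near $0$. If the support of $\chi$ is small, the $v$-component of $D_t-D^0$ is at most $\delta|v|$ everywhere, with $\delta$ as small as we wish. The derivatives of $D_t$ of positive order are bounded. So its flow $\Phi^s$ is complete, and the derivatives of $\Phi^s$ of order $j\ge1$, with respect to the initial point and $t$, are bounded by $C_j\exp(C_j|s|)$.

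Let $Q_\pm=\{|v_\mp|\le2|v_\pm|\}$. For small $\delta$, the norm $|v_+|$ grows in $Q_+$ at a rate at least $b$, and $|v_-|$ decreases on the boundary of $Q_+$. Thus $Q_+$ is forward invariant, and for $s\ge0$
\begin{equation}\label{cone}
\Phi^{-s}(P)\in Q_+\quad\Longrightarrow\quad |v(\Phi^{-s}(P))|\le3\exp(-bs)|v(P)| .
\end{equation}
The same holds for $Q_-$ and $\Phi^s$. A partition of unity homogeneous of degree $0$ in $v$ gives $\varphi_t=\varphi_++\varphi_-$, with $\varphi_\pm$ flat and supported in $Q_\pm$. Put
$$
h_t=\int_0^\infty\varphi_+\circ\Phi^{-s}\,ds-\int_0^\infty\varphi_-\circ\Phi^{s}\,ds .
$$
Every derivative of $\varphi_\pm$ is supported in $Q_\pm$ and is $O(|v|^l)$ for all $l$. By (\ref{cone}) the derivatives of order $j$ of the integrands are $O\big(|v|^l\exp((C'_j-lb)s)\big)$ for all $l$. Hence $h_t$ is smooth and flat, and $D_th_t=\varphi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
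By Theorem \ref{normal}(b) we may assume that $\omega-\omega_0$ is flat, where $\omega_0$ is the model. The homotopy formula for the linear retraction onto $S$ gives $\omega-\omega_0=d\beta$ with $\beta$ flat. Let $\omega_t=\omega_0+t\,d\beta$. Let $f$, $Z$, $\Sigma$, $X_i$, $a_i$ be the objects of section \ref{s-main} for $\omega_t$, with $\Omega$ and $W$ independent of $t$. They differ from those of $\omega_0$ by flat terms. For even $m$ the hypersurface $\Sigma$ is a graph $p=-u+{}$(a flat function). We use the remaining variables as coordinates on it, and we extend functions from it so that they do not depend on $p$.

By Lemma \ref{flat} there is a flat function $h$ such that $Zh=\beta(Z)$ on $\Sigma$. Put $\gamma=\beta-dh$ and $b_i=\gamma(X_i)$. Note that on $\Sigma$ the norm $|a|$ is comparable with the distance to $S$.

If $m$ is odd, then $a\cdot b=0$ by (\ref{frame-odd}). The vector $l=b\times a/|a|^2$ is flat and $a\times l=b$. This means that $(\sum l_iX_i)\rfloor\omega_t$ agrees with $\gamma$ on $X_1,X_2,X_3$.

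If $m$ is even, then $a_2b_1=a_1b_2$ on $\Sigma$ by (\ref{frame-even}). So $b_i=ga_i$ on $\Sigma$, where $g=a\cdot b/|a|^2$ is flat. Replace $\gamma$ by $\gamma-d(fg)$. Then the $\gamma(X_i)$ vanish on $\Sigma$, so they are flat multiples of $\omega_t(X_1,X_2)$. Again there are flat $l_i$ such that $(\sum l_iX_i)\rfloor\omega_t$ agrees with $\gamma$ on $X_1,X_2$.

In both cases, since $\omega_t$ is nondegenerate on $W$, adding a section of $W$ to $\sum l_iX_i$ gives a flat field $V_t$ with $V_t\rfloor\omega_t=\gamma$. Then $L_{V_t}\omega_t=d\beta$. The flow $\Psi_t$ of $-V_t$ fixes $0$, exists near $0$ for $t\in[0,1]$, and satisfies $\Psi_t^*\omega_t=\omega_0$.
\end{proof}

\section{Functional moduli and the list of stable germs.}\label{s-moduli}

Let $\OO$ be the ring of formal power series in $m$ variables, $\mm$ its maximal ideal and $\Omega^1$ the module of formal $1$-forms. The tangent space to the orbit of $j^k_0\omega$ consists of the jets of $d(V\rfloor\omega)$ with $V|_0=0$. By the Poincar\'e lemma
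\begin{equation}\label{mu}
\mu_k(\omega)=\dim\ \Omega^1\big/\big(d\OO+\{V\rfloor\omega:V|_0=0\}+\mm^{k+2}\Omega^1\big).
\end{equation}
This number does not change under complexification, so in the proof of Theorem \ref{moduli} we take $\K=\C$. It is the corank of a linear map. Hence, if $\omega_s$ depends polynomially on $s\in\C$, then
\begin{equation}\label{semi}
\mu_k(\omega_0)\ge\mu_k(\omega_s)\quad\text{for all but finitely many } s .
\end{equation}

Let $0\in S$. Let $I$ be the ideal generated by the components of $Z$, and let $A_k=\OO/((f)+\mm^{k+1})$. The field $Z$ acts on $A_k$. By (\ref{Z}) the map $\beta\mapsto\beta(Z)$ induces a surjection of the space in (\ref{mu}) onto $IA_k/ZA_k$. Therefore
\begin{equation}\label{basic}
\mu_k(\omega)\ge\dim IA_k/ZA_k=\dim\ker(Z|A_k)-\dim A_k/IA_k .
\end{equation}
At a resonant point we estimate the two terms separately.

\begin{lem}\label{kernel}
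If $0$ is resonant, then $\dim\ker(Z|A_k)\ge Ck^{m-2}$ for $k\ge1$, where $C>0$ depends only on the spectrum of $\Lambda$.
\end{lem}

\begin{proof}
By the Poincar\'e--Dulac theorem $Z=Z'+Z''$, where the two fields commute, $Z'$ is linear and diagonal in some formal coordinates, and the linear part of $Z''$ is nilpotent. For even $m$ all eigenvalues vanish and $Z'=0$. Let $B_k$ be the kernel of $Z'$ in $A_k$.

We claim that $\dim B_k\ge C_1k^{m-1}$ with $C_1>0$. If $Z'=0$, this holds because $f\in\mm$ and so
$$
\dim A_k\ge\dim\OO/\mm^{k+1}-\dim\OO/\mm^k=\binom{k+m-1}{m-1}.
$$
Otherwise $m$ is odd, $f=0$, and $\lambda_1,\lambda_2,\lambda_3$ span a line over $\Q$. The solutions $\alpha\in\mathbb Z^3$ of $\sum\alpha_i\lambda_i=0$ form a lattice of rank $2$ containing $(1,1,1)$. So the number of nonnegative solutions with $|\alpha|\le k/2$ is at least a positive multiple of $k^2$. We multiply the corresponding monomials by all monomials of degree at most $k/2$ in the other $m-3$ variables, and the claim follows.

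Choose coordinates $x_1,\dots,x_m$ such that $Z''x_i\in\mathrm{span}(x_j:j>i)+\mm^2$, and assign the degree $m+i$ to $x_i$. Every monomial in $\mm^2$ has degree greater than $2m$. So $Z''$ raises this degree by at least $1$. Monomials of degree greater than $2mk$ lie in $\mm^{k+1}$. Thus $(Z'')^{2mk+1}=0$ on $A_k$. On the invariant subspace $B_k$ we have $Z=Z''$, so $Z|B_k$ is nilpotent and has at least $\dim B_k/(2mk+1)$ Jordan blocks.
\end{proof}

\begin{lem}\label{generic}
There is a closed polynomial $2$-form with the same $2$-jet as $\omega$ for which $\dim A_k/IA_k=O(k^{m-3})$.
\end{lem}

\begin{proof}
The equations $f=0$, $Z=0$ define a subset of codimension at least $3$ in $J^1$. For odd $m$ they say that the corank is at least $3$, which is a condition of codimension $3$. For even $m$ the forms of corank at least $4$ have codimension $6$, and those of corank $2$ have codimension $1$. In the latter case $df|_N=0$ gives two more conditions. Indeed, let $x,y$ be linear functions independent on $N$. Adding a closed form $(b_1x+b_2y)dx\wedge dy$ changes $df|_N$ arbitrarily.

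Consider the forms $j^2_0\omega+d\beta$, where the coefficients of the $1$-form $\beta$ are polynomials with terms of degrees $4$, $5$ and $6$. At any point $P\ne0$ the map $\beta\mapsto j^1_P(d\beta)$ is onto $J^1$. So the pairs $(\beta,P)$ with $P\ne0$ and $f(P)=0$, $Z|_P=0$ form a variety of codimension at least $3$. For generic $\beta$ the algebraic set $S\subset\C^m$ has therefore dimension at most $m-3$. The number $\dim A_k/IA_k$ is the Hilbert--Samuel function of the ring $\OO/((f)+I)$, whose dimension is that of $S$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Part (c) was proved in section \ref{s-normal}.

(a) Let $\omega_1$ be given by Lemma \ref{generic} and let $\omega_s=(1-s)\omega+s\omega_1$. These forms have the same $\Lambda$. Fix $k$. For all but finitely many $s$ we have (\ref{semi}), and for the same reason $\dim A_k/IA_k$ is not larger for $\omega_s$ than for $\omega_1$. We apply (\ref{basic}) and Lemma \ref{kernel} to such an $\omega_s$. This gives $\mu_k(\omega)\ge Ck^{m-2}-O(k^{m-3})$.

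(b) We may assume that $k\ge3$ and that $\omega$ is in the normal form of Theorem \ref{normal}(a). The ideals $I$, $(f)$ and the operator $Z$ respect weights, and $u\in I$ by (\ref{nf-Z}). Let $A_k^0$ be the part of $A_k$ of weight zero. By (\ref{basic})
$$
\mu_k(\omega)\ge\dim uA_k^0/ZA_k^0 .
$$

If $m$ is odd, then $Z=-uX_G$ on $A_k^0$, and multiplication by $u$ identifies $A^0_{k-3}$ with $uA_k^0$. As $d_wG|_0=0$, the field $X_G$ acts on $A_{k-3}^0$, and our quotient is its cokernel. Its kernel has the same dimension and contains the independent elements $u^j$, $3j\le k-3$. So $\mu_k(\omega)\ge\lfloor k/3\rfloor$.

If $m$ is even, then $dg|_0=0$. By (\ref{semi}), applied to the family $g+sw_1^2$, we may assume that $g$ has order exactly $2$. Since $u=-g$ in $A_k$, we have $A_k^0=\C[[w]]/(w)^{k+1}$, and $Z=gX_g$ on this ring. Our quotient is isomorphic to the cokernel of $X_g$ on $\C[[w]]/(w)^{k-1}$. The kernel contains the independent elements $g^j$, $2j\le k-2$. So $\mu_k(\omega)\ge\lfloor k/2\rfloor$.
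\end{proof}

\begin{rem}\label{sharp}
Let $m$ be even, $\dim N=2$, and let $df,da_1,da_2$ be independent at $0\in S$, as at a generic parabolic point. Then $\mu_k(\omega)=O(k^{m-2})$. Indeed, $a_1,a_2$ are two of the $m-1$ coordinates $x_i$ of $A=\OO/(f)$, and they generate $IA$. So $a_2b_1=a_1b_2$ implies $b_i=ga_i$ in $A$. As in the proof of Theorem \ref{smooth} it follows that $\beta(Z)\in(f)$ only if $\beta=d(fg)+V\rfloor\omega$. Since $IA\cap\mm^{k+3}A=\mm^{k+2}IA$, we get $\mu_k(\omega)\le m+\dim A_{k+2}/ZA_{k+2}$. For a monomial order refining the degree, the lowest part of $Z|_\Sigma$ has the form $x^\gamma\sum l_ix_i\partial_{x_i}$ with $l\ne0$. The lowest monomial of $Zx^\alpha$ is $x^{\alpha+\gamma}$ unless $\sum l_i\alpha_i=0$. So all but $O(k^{m-2})$ monomials of $A_{k+2}$ are lowest monomials of elements of $ZA_{k+2}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (d) and (e) are equivalent by (\ref{DM}), Example \ref{models} and Theorem \ref{smooth}. The rank, the type of the point and the number $c$ distinguish the models, and they depend only on the $2$-jet. So (d) implies (c), which implies (b).

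We show that (d) implies (a). Maximal rank is an open condition. At a Martinet point $f$ is a submersion. So every nearby form has a zero of $f$ near $0$, and $Z\ne0$ there. At an elliptic, hyperbolic or focal point $S$ is the zero set of the submersion $(f,a_1,a_2)$ or $(a_1,a_2,a_3)$. So every nearby form has a nearby manifold $S$, consisting of points of the same type. In the focal case the invariant $|\lambda_3|/|\mathrm{Im}\,\lambda_1|$ is a submersion on $S$. Hence for the perturbed form it takes the original value $c$ at a point near $0$. In all cases stability follows from the normal forms.

Now assume that (d) fails. If $0$ is resonant, or toric and not twisted, put $P_i=0$ for all $i$. Otherwise $0$ is a saddle point. Then $\lambda_1/\lambda_2$ is a real submersion on $S$, so there are points $P_i\to0$ of $S\setminus\{0\}$ where it is rational. These points are resonant. In every case Theorem \ref{moduli} gives numbers $k_i$ such that the orbit $O_i\subset J^{k_i}$ of the jet of $\omega$ at $P_i$ has codimension greater than $m$. Here jets at different points are identified by translations.

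Let $\omega$ be any representative, defined on $U$. By Thom's transversality theorem, for a residual set of $1$-forms $\beta$ on $U$ no jet of $\omega+d\beta$ belongs to any $O_i$. Such a form has no germ equivalent to the germ of $\omega$ at $0$, since an equivalence would be defined at $P_i$ for large $i$. So $\omega$ is not stable.

If $\omega$ is $l$-determined, its orbit in $J^k$ contains all jets with the same $l$-jet. Then $\mu_k(\omega)\le\dim J^l$ for all $k\ge l$, and by Theorem \ref{moduli} only the saddle case remains. In this case let $\chi$ be a function flat at $0$ and positive elsewhere. We apply the transversality theorem on $U\setminus\{0\}$. For a residual set of $1$-forms $\beta$ on $U$, no jet of $\omega+d(\chi\beta)$ at a point other than $0$ belongs to any $O_i$. Since $P_i\ne0$, this form is not equivalent to $\omega$ at $0$, although it has the same Taylor series. So $\omega$ is not finitely determined.
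\end{proof}

\section{Divergence in the analytic categories.}\label{s-an}

\begin{prop}\label{diverge}
Let $\ell$ be a positive multiple of $6$. Let $\omega_0=R_\varepsilon$ and $\varphi=x^\ell/(1-q)$, or let $\omega_0=F_{\varepsilon,c}$ and $\varphi=z^\ell/(1-q)$. Then for some $s\in[0,1]$ the germ
$$
\omega_s=\omega_0+s\,d\varphi\wedge dq
$$
is not $\C$-analytically equivalent to $\omega_0$.
\end{prop}

\begin{proof}
We construct a formal first integral of the characteristic field of $\omega_s$. It has to converge if $\omega_s$ is equivalent to $\omega_0$, and we show that it cannot converge for all $s$.

{\it The characteristic field.} For odd $m$ the form $\omega_s^n$ is affine in $s$. So the characteristic field is $D_s=D+sD'$, where $D$ is (\ref{ZF}). We evaluate $E_0\rfloor\omega_s=-du+s\ell\varphi\,dq$ on $D_s$ and compare the coefficients of $s$. This gives
\begin{equation}\label{Du-odd}
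D'u=-\ell u\varphi .
\end{equation}

For even $m$ put $j=\ell/2$. Then $u\partial_u\varphi=j\varphi$, and $f=p+u-sj\varphi$ up to a constant factor. We eliminate $p$. The restriction of $\omega_s$ to $\Sigma$ is $dP\wedge dq+dQ\wedge\vartheta+\varpi$, where
$$
P=-u+s(j+1)\varphi,\qquad Q=-\tfrac12u^2+sju\varphi .
$$
Up to a nonvanishing factor, $Z|_\Sigma$ is the field $D_s$ in the variables $x,y,q$ defined by $D_s\rfloor(du\wedge\vartheta\wedge dq)=dP\wedge dq+dQ\wedge\vartheta$. Again $D_s=D+sD'$, where now $D$ is (\ref{ZR}). From $D_su=EP-Q_q$ we get
\begin{equation}\label{Du-even}
D'u=E\varphi+jD\varphi .
\end{equation}

From now on we work with formal series on $\Sigma$. Let $I=(x,y,z)$, and let $w$ denote the coordinates on $\Sigma$ other than $x,y,z,q$. The coefficients of $D'$ lie in $I^{\ell-1}$. The group $\Gamma$ of $r$-th roots of unity acts by multiplying $x,y,z$. It preserves $D$, $D'$ and all series of weight zero.

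{\it Formal first integrals.} Let $\mathcal F_s$ be the ring of formal first integrals of $D_s$. The linear part of $D_s$ is $E$ or $E-cE_0$, and it acts in each nonzero weight as a nonzero scalar. So the lowest homogeneous term of an element of $\mathcal F_s$ has weight zero. Applying this to the components of the element in the nontrivial characters of $\Gamma$, we see that $\mathcal F_s$ consists of $\Gamma$-invariant series.

The operator $D$ preserves weights. In each nonzero weight it is invertible and preserves the order. In weight zero it equals $-u\partial_q$. Hence $\mathcal F_0=\C[[u,w]]$, and the image of $D$ is $I$.

Let $L=\{y=q=0\}$ for even $m$, and $L=\{y=q=0,\ z=x\}$ for odd $m$. Then $u|_L=x^r$, and every $\Gamma$-invariant series restricts on $L$ to an element of $\C[[x^r,w]]$. So for each $\Gamma$-invariant $\psi\in I$ there is a unique $\Gamma$-invariant series $T\psi$ with $DT\psi=\psi$ and $T\psi|_L=0$. The operator $T$ lowers the order by at most $2$, and $D'$ raises it by at least $4$. Therefore a $\Gamma$-invariant series $U$ belongs to $\mathcal F_s$ and has the same restriction to $L$ as $U_0\in\mathcal F_0$ if and only if $U=U_0-sTD'U$, and this equation has exactly one solution.

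Thus restriction to $L$ is an isomorphism $\mathcal F_s\to\C[[x^r,w]]$. The preimage of $x^r$ is
$$
U_s=\sum_{i\ge0}(-sTD')^iu .
$$
Its Taylor coefficients of degree $d$ are polynomials in $s$ of degree at most $d$.

{\it Equivalence implies convergence.} If $\omega_s$ is analytically equivalent to $\omega_0$, then $\mathcal F_s=\C[[J]]$. Here $J$ is the tuple of convergent series which corresponds to $(u,w)$. The restrictions $J|_L$ generate $\C[[x^r,w]]$, so they form an analytic coordinate system in the variables $(x^r,w)$. Hence $x^r=\Theta(J|_L)$ with $\Theta$ convergent, and $U_s=\Theta(J)$ converges.

{\it Divergence.} Suppose that $U_s$ converges for all $s\in[0,1]$. By Baire's theorem there are a constant $M$ and an interval of values of $s$ on which, for all $d\ge1$, the coefficients of degree $d$ are bounded by $M^d$. By Bernstein's inequality, a polynomial of degree at most $d$ which is bounded by $1$ on this interval is bounded by $C^d$ on the disc $|s|\le1$, where $C$ depends only on the interval. By Cauchy's estimate $U'=\partial_sU_s|_{s=0}$ converges.

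We have $DU'=-D'u$. By (\ref{Du-even}) and (\ref{Du-odd}) this means
$$
D(U'+j\varphi)=-E\varphi\quad(m\text{ even}),\qquad DU'=\ell u\varphi\quad(m\text{ odd}).
$$
Take the component of $U'+j\varphi$ with the weight of $\xi^\ell$, respectively the component of $U'$ with the weight of $z^\ell$, and set $w=0$. It is a subseries, so it converges. It has the form $\xi^\ell h(u,q)$, respectively $z^\ell h(u,q)$, and
$$
(\kappa-u\partial_q)h=\frac{b\,u^{r-2}}{1-q}.
$$
Here $b\ne0$ is a constant, and $\kappa=\ell\sqrt{-\varepsilon}$, respectively $\kappa=-\ell c$. The only formal solution is
$$
h=b\,u^{r-2}\sum_{i\ge0}\frac{i!\,u^i}{\kappa^{i+1}(1-q)^{i+1}},
$$
and it diverges. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
The forms (\ref{DM}) are $1$-determined. Conversely, let $\omega$ be $l$-determined in the $\K$-analytic category, and suppose that $0\in S$. The numbers $\mu_k(\omega)$ are bounded. By Theorem \ref{moduli} the point $0$ is twisted, and $\omega$ is formally equivalent over $\K$ to a model $\omega_0=R_\varepsilon$ or $\omega_0=F_{\varepsilon,c}$. A truncation of the formal equivalence takes $\omega_0$ to a form with the same $l$-jet as $\omega$. So $\omega_0$ is analytically equivalent to $\omega$, and it is $l$-determined too. But for $\ell\ge l+2$ the $\K$-analytic forms $\omega_s$ of Proposition \ref{diverge} have the same $l$-jet as $\omega_0$, and one of them is not equivalent to $\omega_0$. Hence $0\notin S$.
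\end{proof}

\end{document}
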